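\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\alb}{\operatorname{alb}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\rh}{\dashrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Complex structures on real tori]{On the classification of complex structures on real tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known complex structures on a real torus are all Blanchard manifolds, that is, differentiably trivial families of complex tori over a complex torus. Catanese, Oguiso and Peternell proved that a threefold which is homotopy equivalent to a torus, has trivial canonical bundle and admits a fibration is a complex torus.

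In this paper we give a classification in every dimension, with no assumption on the canonical bundle. A compact complex manifold with the integral cohomology ring of a torus is a Blanchard manifold if and only if it can be built by meromorphic fibrations from K\"ahler manifolds and surfaces. Any other such manifold must contain many subvarieties of algebraic dimension zero with trivial Albanese torus and large first Betti number. In the absence of these, the manifold is a complex torus as soon as its first Chern class vanishes or its Kodaira dimension is non-negative.

We also show that every deformation in the large of a Blanchard manifold is a Blanchard manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact K\"ahler manifold with the integral cohomology ring of a torus is a complex torus, and in dimensions one and two the K\"ahler hypothesis can be dropped. From dimension three on, a real torus carries further complex structures, found by Blanchard and Sommese (\cite{Bl53}, \cite{So75}; see also \cite{Ca04}, Section 7).

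We need their construction in the following generality. Let $\Gamma$ be a lattice of rank $2k$ and $T=\Gamma_\RR/\Gamma$. The translation invariant complex structures on $T$ are parametrized by
$$D=\{H\in \Gr(k,\Gamma^\vee_\CC)\ :\ H\cap\overline H=0\},$$
a domain which contains compact curves once $k\ge2$. Let $p:Y\to D$ be a holomorphic map from a complex manifold, and let $\sH$ be the pull-back of the tautological subbundle. The elements of $\Gamma$ are holomorphic sections of $\sH^\vee$ and form a lattice in each fibre. If $E\to Y$ is a holomorphic affine bundle under $\sH^\vee$, we call
$$\pi:B=E/\Gamma\longrightarrow Y$$
a {\it Blanchard family} with {\it period map} $p$. When $Y$ is a complex torus we call $B$ a {\it Blanchard manifold}. It is then diffeomorphic to a torus, and $-K_B$ is the pull-back of the Pl\"ucker bundle. It is a complex torus exactly when $p$ is constant.

All the complex structures on tori of which we are aware arise in this way, so the classification problem takes the following form.

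\medskip\noindent
{\it Is every complex structure on a real torus a Blanchard manifold?}

\medskip\noindent
A positive answer would settle Catanese's question (\cite{Ca04}, Section 2) whether such a structure is a complex torus when its canonical bundle is trivial. Catanese, Oguiso and Peternell \cite{COP10} answered the latter question for threefolds with a dominant meromorphic map to a curve or a surface. In the classification problem itself, the structures compatible with a flat metric were determined by Khan, Yang and Zheng \cite{KYZ17} in dimension three and by Wang, Yau and Zheng \cite{WYZ26} in general; they are Blanchard manifolds.

Our main result involves neither a metric nor the canonical bundle, and it holds in all dimensions. Recall that Fujiki's class $\sC$ consists of the compact complex spaces bimeromorphic to K\"ahler manifolds.

\begin{theorem}\label{main}
Let $X$ be a compact complex manifold of dimension $n$, and assume:
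\begin{enumerate}
\item $H^*(X,\ZZ)$ is isomorphic to the cohomology ring of the real torus of dimension $2n$;
\item there is a chain of meromorphic fibrations
$$X=X_0\rh X_1\rh\dots\rh X_r=\{\mathrm{point}\}$$
in which almost every fibre of each map is in class $\sC$ or has dimension at most $2$.
\end{enumerate}
Then $X$ is a Blanchard manifold.
\end{theorem}

Every Blanchard manifold satisfies (1) and (2), so this is a characterization. In fact much less than (2) is needed. Call an irreducible compact complex space $W$ of positive dimension {\it wild} if, on a smooth model, $\Alb(W)=0$ and
$$b_1(Y)\ge 2\dim Y$$
for every meromorphic fibration $W\rh Y$ onto a manifold, bimeromorphic maps included. A wild space has dimension at least $3$ and no non-constant meromorphic function (Lemma \ref{tame}). Call a manifold {\it tame} if the union of its wild subvarieties, the manifold itself counting as a subvariety, has measure zero. Condition (2) implies tameness.

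\begin{theorem}\label{main2}
A compact complex manifold with the integral cohomology ring of a torus of the same dimension is a Blanchard manifold if and only if it is tame.
\end{theorem}

\begin{corollary}\label{cor1}
Let $X$ be tame, of dimension $n$, and with the integral cohomology ring of the real $2n$-torus. Then $X$ is diffeomorphic to a torus, its universal covering is $\CC^n$, and $-K_X$ is globally generated. Moreover the following are equivalent:
\begin{enumerate}
\item $X$ is a complex torus;
\item $c_1(X)=0$ in $H^2(X,\RR)$;
\item $\kappa(X)\ge0$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor2}
Let $X$ be a compact complex manifold of dimension $n$ which is homotopy equivalent to the real $2n$-torus. Assume one of the following:
\begin{enumerate}
\item the algebraic dimension of $X$ is at least $n-2$;
\item the Albanese image of $X$ has dimension at least $n-2$;
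\item $n=3$ and $X$ has a dominant meromorphic map to a curve or a surface.
\end{enumerate}
Then $X$ is a Blanchard manifold. For $n=3$ it is a complex torus or a Blanchard family of $2$-dimensional tori over an elliptic curve.
\end{corollary}

The main theorem of \cite{COP10} is case (3) with $K_X$ trivial.

Catanese proved that every deformation in the large of a complex torus is a complex torus, solving a problem of Kodaira and Spencer (\cite{Ca02}, \cite{Ca04}). We extend this to all the known complex structures on tori.

\begin{theorem}\label{main3}
Every deformation in the large of a Blanchard manifold is a Blanchard manifold.
\end{theorem}

We do not settle the two questions above without the tameness hypothesis; in particular the case of a wild threefold, already left open in \cite{COP10}, remains open. Wild manifolds do exist, for instance the compact quotients of $SL(2,\CC)$ with $b_1\ge6$, but we know of none inside a complex structure on a torus. By Theorems \ref{main2} and \ref{main3}, a counterexample would have to contain many of them, and it could not be reached by deforming a known example.

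The proof in \cite{COP10} rests on the classification of surfaces and on canonical bundle formulae. We use instead a bound for the part of $H^1$ which does not come from the Albanese torus (Theorem \ref{bound}), and study the case of equality. This requires a relative Albanese map. In class $\sC$ such maps were constructed by Fujiki \cite{Fj83} and Campana \cite{Cm85}. For cohomology classes defined on the total space we construct one with no K\"ahler hypothesis and with arbitrary singular fibres (Theorem \ref{relalb}).

\section{Preliminaries}

Manifolds are connected, and compact unless the contrary is stated. A {\it fibration} is a surjective holomorphic map with connected fibres between manifolds. A {\it meromorphic fibration} is a meromorphic map which becomes a fibration on suitable smooth models. A property holds at a {\it general} point if it holds outside a proper analytic subset, and at {\it almost every} point if it holds outside a null set, that is, a set of measure zero. We identify the groups $H^1(\,\cdot\,,\ZZ)$, the holomorphic $1$-forms and the Albanese tori of bimeromorphic manifolds.

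The space of closed holomorphic $1$-forms on $X$ is
$$F^1(X)=\ker\bigl(H^1(X,\CC)\to H^1(X,\sO_X)\bigr).$$
By the maximum principle $F^1(X)\cap\overline{F^1(X)}=0$. We say that a subspace $U\subset H^1(X,\QQ)$, or a subgroup spanning it, is {\it holomorphic} if
$$\dim_\CC (U_\CC\cap F^1(X))=\tfrac12\dim_\QQ U .$$
The largest holomorphic subspace is
$$H^1_A(X):=\alb_X^*H^1(\Alb(X),\QQ),$$
and $H^1(\Alb(X),\ZZ)$ is a direct summand of $H^1(X,\ZZ)$. We put $t(X)=\dim\Alb(X)$. The class $\sC$ is stable under passing to subvarieties and to finite coverings, and $H^1_A(X)=H^1(X,\QQ)$ for a manifold $X$ in $\sC$ (\cite{Fj78a}, \cite{Fj78b}).

We shall use two results of Catanese (\cite{Ca04}, Proposition 2.9 and Theorem 2.1).

\begin{theorem}\label{catanese}
\begin{enumerate}
\item A manifold $X$ of dimension $n$ with the integral cohomology ring of the real $2n$-torus and with $\dim F^1(X)=n$ is a complex torus.
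\item If one fibre of a proper holomorphic submersion with connected fibres over a connected base is a complex torus, then all of them are.
\end{enumerate}
\end{theorem}

The next two lemmas are standard; for the first compare \cite{COP10}, Proposition 2.1.

\begin{lemma}\label{exact}
For a fibration $f:X\to Y$ with smooth fibre $F$, the sequence
$$0\to H^1(Y,\QQ)\to H^1(X,\QQ)\to H^1(F,\QQ)$$
is exact.
\end{lemma}

\begin{proof}
Let $Y^\circ$ be the set of regular values and $X^\circ=f^{-1}(Y^\circ)$. The sequence is exact for $X^\circ\to Y^\circ$, and the restrictions from $X$ and $Y$ to these open sets are injective on $H^1$. So it suffices to show that $b\in H^1(Y^\circ,\QQ)$ extends to $Y$ if $f^*b$ extends to $X$. A prime divisor in $Y\setminus Y^\circ$ is dominated by a prime divisor of $X$, whose meridian maps to a non-zero multiple of the meridian downstairs. Thus $b$ vanishes on all meridians, and it extends.
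\end{proof}

\begin{lemma}\label{exc}
Let $\mu:X'\to X$ be a bimeromorphic morphism of manifolds, with $e(\mu)$ exceptional prime divisors. Their rational homology classes are linearly independent, and $b_2(X')=b_2(X)+e(\mu)$. If $e(\mu)=0$, then $\mu$ is an isomorphism.
\end{lemma}

\begin{proof}
The exceptional set $R$ is the zero set of the Jacobian, and $\mu(R)$ has codimension at least $2$. With rational coefficients and $n=\dim X$, we get $H_j(X',R)=H_j(X,\mu(R))=H_j(X)$ for $j\ge 2n-2$. Since $\mu_*$ is onto, the sequence $0\to H_{2n-2}(R)\to H_{2n-2}(X')\to H_{2n-2}(X)\to0$ is exact.
\end{proof}

Most of our arguments use only the following bimeromorphically invariant condition on a manifold $X$ of dimension $n$ (compare \cite{Ca95}):

\medskip\noindent
(T)\quad {\it $b_1(X)=2n$, and the product of a basis of $H^1(X,\ZZ)$ generates $H^{2n}(X,\ZZ)$.}

\begin{lemma}\label{degree}
Let $f:X\to Y$ be a holomorphic map between manifolds satisfying {\rm (T)}. Assume that $f^*$ identifies $H^1(Y,\ZZ)$ with a direct summand of $H^1(X,\ZZ)$, with complement $W$. Then:
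\begin{enumerate}
\item $f$ is a fibration, and it is bimeromorphic if $W=0$;
\item for a smooth fibre $F$, the restriction $W\to H^1(F,\ZZ)$ is injective;
\item if $b_1(F)\le2\dim F$, this restriction is bijective and $F$ satisfies {\rm (T)}.
\end{enumerate}
\end{lemma}

\begin{proof}
The pull-back of the class of a point, multiplied by the product $w$ of a basis of $W$, has degree $\pm1$. So $f$ is onto and $w$ has degree $\pm1$ on $F$. The connected components of $F$ are permuted transitively by the monodromy, so they are homologous in $X$. Their number divides $1$, which proves (1). As $w|_F\neq0$, we get (2). In case (3) the subgroup $W$ has finite index in $H^1(F,\ZZ)$, and the degree of $w$ on $F$ is this index times the degree of the product of a basis of $H^1(F,\ZZ)$.
\end{proof}

\begin{lemma}\label{tame}
\begin{enumerate}
\item Tameness is a bimeromorphic invariant, and almost every fibre of a fibration of a tame manifold is tame.
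\item A wild space has no meromorphic fibration onto a manifold of positive dimension which is in class $\sC$ or has dimension at most $2$.
\item Condition {\rm (2)} of Theorem \ref{main} implies that $X$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Subvarieties not contained in the exceptional sets correspond to each other bimeromorphically. The second assertion is Fubini's theorem.

(2) Let $W\rh Y$ be such a fibration with $W$ wild. Then $\Alb(Y)=0$. If $Y$ is in $\sC$, it follows that $b_1(Y)=0$, a contradiction. A surface outside $\sC$ is either fibred over a curve or has $b_1=1$ (\cite{BHPV04}, Chapter VI), and both cases are now excluded.

(3) We may assume that all the maps in the chain are holomorphic. For almost every $x\in X$, each image $x_i\in X_i$ lies on a fibre of $X_i\to X_{i+1}$ which is in $\sC$ or has dimension at most $2$. Let $W$ be a subvariety of positive dimension through such an $x$, and let $i$ be the largest index for which its image $W_i\subset X_i$ is not a point. Then $W_i$ lies in the fibre through $x_i$. By (2), applied to the Stein factorization of $W\to W_i$, the space $W$ is not wild.
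\end{proof}

\section{Families of complex tori and relative Albanese maps}

We first record the elementary properties of Blanchard families. The third is the argument of \cite{COP10}, Theorem 3.2.

\begin{lemma}\label{family}
Let $\pi:B=E/\Gamma\to Y$ be a Blanchard family with period map $p$.
\begin{enumerate}
\item $T$ acts on $B$ by biholomorphisms, and $B$ is equivariantly diffeomorphic to $Y\times T$. In particular $H^1(B,\ZZ)=H^1(Y,\ZZ)\oplus\Gamma^\vee$, where $\Gamma^\vee$ is given by the covering $E\to B$.
\item $K_B=\pi^*(K_Y\otimes p^*\sO(-1))$.
\item If $p$ is constant and $Y$ is in class $\sC$, then $H^1(B,\QQ)$ is holomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $E$ has a differentiable section, and $\sH^\vee=Y\times\Gamma_\RR$ as a real bundle. This gives (1). The relative cotangent bundle is $\pi^*\sH$, which gives (2). In (3) the bundle $\sH$ is trivial and $H^1(Y,\CC)\to H^1(Y,\sO_Y)$ is onto. So the transition functions of $E$ can be chosen to be constant translations. The differentials of the fibre coordinates are then $k$ closed holomorphic $1$-forms on $B$, independent modulo $F^1(Y)$.
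\end{proof}

\begin{lemma}\label{recognize}
Let $T=\Gamma_\RR/\Gamma$ act by biholomorphisms on a manifold $X$, and assume that an orbit map induces a surjection $H^1(X,\ZZ)\to H^1(T,\ZZ)$. Then the action is free. If the orbits are complex submanifolds, then $X\to X/T$ is a Blanchard family.

In particular, a submersion $X\to Y$ whose fibres $F$ are complex tori is a Blanchard family if $H^1(X,\ZZ)\to H^1(F,\ZZ)$ is onto.
\end{lemma}

\begin{proof}
Lift a basis of $H^1(T,\ZZ)$ to $X$ and represent it by $T$-invariant closed forms. Their values on the fundamental vector fields are constant, and equal to their periods on the orbits. Integrating them gives an equivariant map $X\to T$. So the action is free.

If the orbits are complex, the holomorphic map $\Gamma_\CC\otimes\sO_X\to\Theta_X$ has constant rank $k$, and its image is tangent to the orbits. Hence $Y=X/T$ is a complex manifold. The kernel is $T$-invariant and so comes from $Y$; let $\sH$ be its annihilator. The bundle $\sH^\vee$ acts holomorphically on $X$ over $Y$, transitively on the fibres and with stabilizer $\Gamma$. The pull-back to $X$ of the covering $\Gamma_\RR\to T$ is the required affine bundle.

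In the last assertion the monodromy is trivial. So $\Gamma=H_1(F,\ZZ)$ is a lattice of global holomorphic vertical vector fields, and these define an action of $T$.
\end{proof}

Now let $f:X\to Y$ be any fibration. Put $G=H_1(X,\ZZ)/\mathrm{torsion}$, so that $H^1(X,\CC)=\operatorname{Hom}(G,\CC)$, and let $\hat X\to X$ be the covering with group $G$. Let $O\subset Y$ be open and let $a:O\to H^1(X,\CC)$ be holomorphic. A {\it primitive} of $a$ is a holomorphic function $u$ on the preimage of $O$ in $\hat X$ such that
\begin{equation}\label{prim}
\gamma^*u-u=a(\gamma)\circ f\qquad(\gamma\in G).
\end{equation}
It exists if and only if the class defined by $a$ in $H^1(f^{-1}(O),\sO_X)$ vanishes, and it is unique up to a function on $O$. A continuous solution of \eqref{prim} always exists, by a partition of unity.

For smooth families over a disc, the behaviour of closed $1$-forms in the limit was studied in \cite{Ca04}, Lemma 2.4. The following proposition allows arbitrary singular fibres.

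\begin{proposition}\label{primitive}
Let $f:X\to Y$ be a fibration and $U\subset H^1(X,\CC)$ a linear subspace. For a smooth fibre $X_y$ put
$$U_y=\{a\in U\ :\ a|_{X_y}\in F^1(X_y)\}.$$
Then $\dim U_y$ has a constant value $k$ for general $y$, and $y\mapsto U_y$ is a meromorphic map $Y\rh\Gr(k,U)$. Moreover there is a fibration $X'\to Y'$, obtained from $f$ by modifications of $X$ and $Y$, such that:
\begin{enumerate}
\item this map is holomorphic on $Y'$, and so defines a subbundle $\sH\subset U\otimes\sO_{Y'}$;
\item every local section of $\sH$ has a primitive, locally over $Y'$.
\end{enumerate}
\end{proposition}

\begin{proof}
The kernel of $U\otimes\sO_Y\to R^1f_*\sO_X$ is coherent. By generic base change it is, at a general point, a subbundle with fibre $U_y$. This proves the first assertion.

By Hironaka's flattening theorem \cite{Hi75} there is a smooth modification $Y'$ of $Y$ on which (1) holds and over which the strict transform of $X$ is flat. Let $X''$ be the normalization of this strict transform, and write again $f:X''\to Y'$. Its fibres are connected and of pure dimension $d=\dim X-\dim Y$. We construct the primitives on the pull-back of $\hat X$ to $X''$. Any resolution $X'$ of $X''$ will then do.

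{\it Step 1: a meromorphic solution.} Let $a$ be a section of $\sH$ on a small neighbourhood $O$ of a point $y_0$. The corresponding section of the coherent sheaf $R^1f_*\sO_{X''}$ vanishes at the general point, so it is torsion. After shrinking $O$, there is a holomorphic function $s\not\equiv0$ on $O$ such that $sa$ has a primitive. Dividing by $s$, we get a meromorphic solution $u$ of \eqref{prim} with $su$ holomorphic.

Choose a point in the fibre over $y_0$, and $d$ local functions whose common zero set $S$ meets this fibre only in that point. After shrinking, $S\to O$ is a finite branched covering, and $S$ lifts to the covering space. We fix such a lift. The mean of $su$ over the fibres of $S\to O$ is holomorphic on $O$. Subtracting from $u$ its own mean, we may therefore assume that
\begin{equation}\label{mean}
\text{the mean of $u$ over $S_y$ is zero whenever $s(y)\ne0$.}
\end{equation}

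{\it Step 2: this solution has no poles.} Suppose the contrary. As $X''$ is normal, $u$ has a pole along a prime divisor. Since $f$ is equidimensional, this divisor dominates a component of $\{s=0\}$. We work near a general point of that component, where $\{s=0\}=\{z=0\}$ for a coordinate $z$.

Let $Z_i$ be the finitely many components of $f^{-1}\{z=0\}$. By \eqref{prim} the order of pole of $u$ along $Z_i$ is well defined. Let
$$\frac r\ell=\max_i\frac{\text{order of pole of $u$ along $Z_i$}}{\text{order of $z$ along $Z_i$}}>0,$$
with $r,\ell$ positive integers. Then $v=z^ru^\ell$ is holomorphic, and it does not vanish identically over $\{z=0\}$. In particular $|z|^{r/\ell}|u|$ is locally bounded. Hence
$$\gamma^*v-v=z^r\bigl((u+a(\gamma))^\ell-u^\ell\bigr)$$
vanishes over $\{z=0\}$. So $v$ descends to each fibre of $f$ over $\{z=0\}$, and it is constant on that fibre. Choose $y_1\in\{z=0\}$ for which this constant $c$ is not zero.

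Let $\psi$ be a continuous solution of \eqref{prim}. Then $h=u-\psi$ descends to a continuous function on the complement of $f^{-1}\{z=0\}$. As $y\to y_1$ with $z(y)\ne0$, the function $z^rh^\ell$ tends to $c$ uniformly on the fibre $X''_y$. Choose $\zeta$ with $\zeta^\ell=z(y)^r$. For $y$ close to $y_1$, the values of $\zeta h$ on $X''_y$ lie in small disjoint discs around the $\ell$-th roots of $c$. The fibre is connected, so they lie in one of these discs. The mean of $\zeta h$ over $S_y$ therefore stays away from zero. But by \eqref{mean} this mean equals the mean of $-\zeta\psi$, which tends to zero. This is a contradiction.
\end{proof}

\begin{theorem}\label{relalb}
Let $f:X\to Y$ be a fibration and $U$ a direct summand of $H^1(X,\ZZ)$. Assume:
\begin{enumerate}
\item $U$ restricts injectively to the smooth fibres;
\item the set of $y$ for which $X_y$ is smooth and $U|_{X_y}$ is holomorphic is not a null set.
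\end{enumerate}
Then, after modifications $X'\to Y'$ of $f$, there are a Blanchard family $B\to Y'$ with lattice $\Gamma=U^\vee$ and a holomorphic map $\varphi:X'\to B$ over $Y'$, such that $\varphi^*$ is the identity from $\Gamma^\vee\subset H^1(B,\ZZ)$ to $U$.
\end{theorem}

\begin{proof}
Let $2k$ be the rank of $U$, and apply Proposition \ref{primitive} to $U_\CC$. The rank of $\sH$ is at most $k$ by (1) and at least $k$ by (2).

We claim that $\sH_y\cap\overline{\sH_y}=0$ for {\it every} $y\in Y'$. Let $a_0\in\sH_y$ be real. Extend it to a local section of $\sH$, with primitive $u$. Then $\operatorname{Im}u$ descends to a pluriharmonic function on the compact connected fibre $X'_y$, so it is constant there. Thus $u$ is locally constant on the preimage of $X'_y$, and $a_0$ vanishes on all loops in $X'_y$. This fibre is a deformation retract of a neighbourhood, which contains smooth fibres. By (1) we get $a_0=0$. So $\sH$ defines a holomorphic map $Y'\to D$.

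The primitives of a local frame of $\sH$ descend to the covering of $X'$ with group $\Gamma$. Over a small open set $O\subset Y'$ they define a $\Gamma$-equivariant holomorphic map from this covering to $\sH^\vee|_O$. On an overlap, two such maps differ by a holomorphic section of $\sH^\vee$. These sections form a cocycle, which defines an affine bundle $E$, and the local maps glue to an equivariant map to $E$. Dividing by $\Gamma$ we obtain $\varphi$.
\end{proof}

\begin{remark}\label{disc}
The compactness of $Y$ was used only to choose the modifications. If $f$ is a proper submersion with connected fibres onto a disc, then Proposition \ref{primitive} and Theorem \ref{relalb} hold with $X'=X$ and $Y'=Y$, by the same proofs.
\end{remark}

\section{A bound for the first Betti number}

This section is devoted to the following result.

\begin{theorem}\label{bound}
Let $X$ be a tame manifold of dimension $n$.
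\begin{enumerate}
\item If $X\rh Y$ is a meromorphic fibration with $\dim Y>0$, then the subspace $H^1(Y,\QQ)+H^1_A(X)$ has codimension at most $2(n-\dim Y)$ in $H^1(X,\QQ)$.
\item If $\alb_X$ is surjective, then $b_1(X)\le2n$. The inequality is strict if $t(X)=0<n$.
\end{enumerate}
\end{theorem}

We need two facts from Hodge theory. Let $g:Z\to Y$ be a projective fibration, which means that $Z$ carries a $g$-ample line bundle. The manifold $Y$ need not be K\"ahler. Let $Y^\circ$ be the set of regular values and $I=H^0(Y^\circ,R^1g_*\QQ)$.

\medskip\noindent
(a) {\it The restriction $H^1(Z,\QQ)\to I$ is onto.} This is the global invariant cycle theorem. It follows from Saito's decomposition theorem, according to which $Rg_*\QQ$ is a direct sum of shifted intersection complexes for a projective morphism of complex manifolds (\cite{Sa88}, Th\'eor\`eme 5.3.1).

\medskip\noindent
(b) {\it $I$ is a Hodge substructure of $H^1(Z_y,\QQ)$, and its Hodge decomposition does not depend on $y\in Y^\circ$.} This is the theorem of the fixed part, valid for a polarized variation of Hodge structure over a Zariski open subset of a compact complex space (\cite{Sc73}, Theorem 7.22).

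\begin{proposition}\label{projective}
For a projective fibration $g:Z\to Y$ we have
$$H^1(Z,\QQ)=H^1(Y,\QQ)+H^1_A(Z).$$
\end{proposition}

\begin{proof}
Let $d$ be the relative dimension, $\lambda$ a Chern form of a $g$-ample line bundle, and $N=\int_{Z_y}\lambda^d>0$. The map
$$P:H^1(Z,\QQ)\to H^1(Y,\QQ),\qquad P(a)=N^{-1}g_*(a\cup[\lambda]^d),$$
is a left inverse of $g^*$. It suffices to show that $U=\ker P$ is holomorphic.

By Lemma \ref{exact} and (a), restriction is an isomorphism $U\to I$. By (b) there is a subspace $H\subset U_\CC$ of half dimension whose elements restrict to $F^1(Z_y)$ for all $y\in Y^\circ$. We show that every $a\in H$ lies in $F^1(Z)$.

Apply Proposition \ref{primitive} to the line $\CC a$, and replace $g$ by the resulting model and $\lambda$ by its pull-back. This changes neither $P$ nor $F^1(Z)$. Now $a$ has primitives locally over $Y$, and their differences are functions on $Y$. So, if $\alpha$ is a closed form representing $a$, then
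$$\alpha^{0,1}=g^*\beta+\bar\partial\chi$$
for a $\bar\partial$-closed $(0,1)$-form $\beta$ on $Y$ and a function $\chi$ on $Z$. The current $g_*(\alpha\wedge\lambda^d)$ is exact, because $P(a)=0$. Its $(0,1)$-part is therefore $\bar\partial$-exact. Since $\lambda$ is closed and of type $(1,1)$, this part equals
$$N\beta+\bar\partial\, g_*(\chi\lambda^d).$$
Hence $\beta$ is $\bar\partial$-exact, the image of $a$ in $H^1(Z,\sO_Z)$ is zero, and $a\in F^1(Z)$.
\end{proof}

The next lemma uses a relative form of the Grassmannian argument of \cite{COP10}, Lemma 6.3.

\begin{lemma}\label{factor}
Let $f:X\to Y$ be a fibration. After a modification of $X$, it is a composite of fibrations $X'\to Z\to Y$ such that:
\begin{enumerate}
\item $H^1(Z,\QQ)\subset H^1(Y,\QQ)+H^1_A(X)$;
\item the general fibre of $X'\to Z$ has surjective Albanese map.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal E=f_*\Omega^1_{X/Y}$, and let $r$ be the generic rank of the evaluation $f^*\mathcal E\to\Omega^1_{X/Y}$. It defines a meromorphic map over $Y$ from $X$ to the Grassmannian of rank $r$ quotients of $\mathcal E$, which is projective over $Y$. Resolve this map, take the Stein factorization, and take a projective resolution. We obtain fibrations $X_1\to Y_1\to Y$, where $X_1$ is a modification of $X$ and $Y_1\to Y$ is projective.

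Suppose $\dim Y_1=\dim Y$. Then, for general $y$, the space of holomorphic $1$-forms on $X_y$ vanishing at a general point $x\in X_y$ does not depend on $x$. This space is therefore zero. So the Albanese map of $X_y$ is a submersion at its general point, and we take $Z=Y$.

Suppose $\dim Y_1>\dim Y$. Proposition \ref{projective} gives $H^1(Y_1,\QQ)\subset H^1(Y,\QQ)+H^1_A(X)$. We repeat the construction with $X_1\to Y_1$. The process stops, because the dimension of the base increases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
We prove both statements by induction on $n$, the case $n=0$ being trivial.

(1) Make the map holomorphic and apply Lemma \ref{factor}. Almost every fibre $F$ of $X'\to Z$ is tame, has surjective Albanese map and has dimension at most $n-\dim Y<n$. By induction $b_1(F)\le2(n-\dim Y)$. By Lemma \ref{exact}, the codimension of $H^1(Z,\QQ)$ in $H^1(X,\QQ)$ is at most $b_1(F)$. We conclude by Lemma \ref{factor}(1).

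(2) Suppose $t=t(X)>0$, and let $Y$ be a smooth model of the Stein factorization of $\alb_X$. It has dimension $t$ and lies in $\sC$, so $H^1(Y,\QQ)\subset H^1_A(X)$. Then (1) gives $b_1(X)\le 2t+2(n-t)$.

Suppose $t=0$. A tame manifold of positive dimension is not wild, so there is a meromorphic fibration $X\rh Y$ with $b_1(Y)<2\dim Y$. Then (1) gives $b_1(X)\le b_1(Y)+2(n-\dim Y)<2n$.
\end{proof}

\section{A characterization of Blanchard manifolds -- the bimeromorphic case}

We now study the case of equality in Theorem \ref{bound}.

\begin{theorem}\label{bimer}
Let $X$ be a compact complex manifold such that:
\begin{enumerate}
\item $X$ satisfies {\rm (T)};
\item $X$ is tame.
\end{enumerate}
Then $X$ is bimeromorphic, over $A=\Alb(X)$, to a Blanchard family $B\to A'$ over a smooth modification $A'$ of $A$.
\end{theorem}

Put $n=\dim X$ and $t=\dim A$, and write $H^1(X,\ZZ)=H^1(A,\ZZ)\oplus W$. By Lemma \ref{degree} the Albanese map $f:X\to A$ is a fibration. We may assume $n>0$, and then $t>0$ by Theorem \ref{bound}(2).

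\begin{lemma}\label{fibres}
\begin{enumerate}
\item Every meromorphic function on $X$ is constant on the general fibre of $f$.
\item Almost every fibre $X_y$ is tame and satisfies {\rm (T)}, and $W\to H^1(X_y,\ZZ)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\rh Y$ be a meromorphic fibration with $\dim Y>0$ and $H^1(Y,\QQ)\subset H^1_A(X)$. Theorem \ref{bound}(1) gives $2n-2t\le2(n-\dim Y)$, that is,
\begin{equation}\label{dimY}
\dim Y\le t .
\end{equation}
For a meromorphic function $h$, the Stein factorization of $(f,h):X\rh A\times\PP^1$ has a base in class $\sC$. So \eqref{dimY} applies to it, and (1) follows.

The inequality \eqref{dimY} also applies to the manifold $Z$ which Lemma \ref{factor} associates with $f$. Hence $Z$ is bimeromorphic to $A$, and the general fibre of $f$ has surjective Albanese map. Almost every fibre is tame, and so $b_1(X_y)\le2\dim X_y$ by Theorem \ref{bound}(2). Now (2) follows from Lemma \ref{degree}(3).
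\end{proof}

\begin{proof}[Proof of Theorem \ref{bimer}]
We use induction on $n$. Since $t>0$, the induction hypothesis applies to the fibres in Lemma \ref{fibres}(2). For each of them $H^1(\Alb(X_y),\ZZ)$ is a direct summand of $W$. There are only countably many subgroups of $W$. So one summand $U$ occurs for all $y$ in a set $S\subset A$ which is not null.

Theorem \ref{relalb} gives modifications $X'$, $A'$, a Blanchard family $B\to A'$ and a holomorphic map $\varphi:X'\to B$ over $A'$, with
$$\varphi^*H^1(B,\ZZ)=H^1(A,\ZZ)\oplus U .$$
The manifold $B$ is diffeomorphic to the product of $A'$ with a torus, so it satisfies (T). By Lemma \ref{degree} the map $\varphi$ is a fibration, and it is bimeromorphic if $U=W$. It remains to prove this equality.

Write $W=U\oplus U'$. After removing a null set from $S$, we may assume that $X'_y$ is a smooth modification of $X_y$ for $y\in S$. Then $\varphi:X'_y\to B_y$ is the Albanese map of $X'_y$, because $B_y$ is a complex torus and $\varphi^*H^1(B_y,\ZZ)=U$. By induction $X'_y$ is bimeromorphic over $B_y$ to a Blanchard family $B'_y$ over a modification of $B_y$.

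In particular, for $y\in S$ and general $b\in B_y$, the fibre $X'_b=\varphi^{-1}(b)$ is bimeromorphic to a complex torus, and $H^1(X'_b,\ZZ)=U'$. By Fubini's theorem these points $b$ do not form a null set in $B$. By Proposition \ref{primitive},
$$b\longmapsto U'_\CC\cap F^1(X'_b)$$
is a meromorphic map $p'$ from $B$ to the Grassmannian of subspaces of half dimension in $U'_\CC$. For almost every $y\in S$, its restriction to $B_y$ is the period map of $B'_y$.

The map $p'\circ\varphi$ is given by meromorphic functions on $X$. By Lemma \ref{fibres}(1) it is constant on the general fibre $X'_y$. So $B'_y$ has constant period map for some $y\in S$. By Lemma \ref{family}(3), all of $H^1(X_y,\QQ)$ is holomorphic. This means that $U=W$.
\end{proof}

Condition (T) alone therefore suffices for Catanese's question in the tame case. The positivity argument below is similar to the one used for orthogonal complex structures in \cite{WYZ26}.

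\begin{corollary}\label{c1}
Let $X$ be a tame manifold satisfying {\rm (T)}.
\begin{enumerate}
\item If $\kappa(X)\ge0$, then $\alb_X$ is bimeromorphic.
\item If $c_1(X)=0$ in $H^2(X,\RR)$, then $X$ is a complex torus.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $B\to A'$ be as in Theorem \ref{bimer}, with period map $p$, and put $L=p^*\sO(1)$. If $p$ is constant, then $t=n$ by Lemma \ref{family}(3), and $\alb_X$ is bimeromorphic. We show that $p$ is constant in both cases. Suppose it is not.

In case (1), some power of $K_{A'}\otimes L^{-1}$ has a non-zero section, by Lemma \ref{family}(2). Since $h^0(L^m)\ge2$ for all $m>0$, some plurigenus of $A'$ is at least $2$. This is impossible, $A'$ being bimeromorphic to a torus.

In case (2), let $\omega$ be a K\"ahler class of $A$ and let $\tau$ be the orientation class of the fibre $T$. The class $\eta=\omega^{t-1}\tau$ is a linear combination of products of $2n-2$ classes of degree one. On a common resolution of $X$ and $B$, it vanishes on every divisor which is exceptional over $X$ or over $B$. Likewise $\omega^{t-1}$ vanishes on the divisors of $A'$ which are exceptional over $A$. Therefore
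$$c_1(X)\cdot\eta=c_1(B)\cdot\eta=c_1(L)\cdot\omega^{t-1}.$$
The last number is positive, because $L$ is globally generated and a general divisor in $|L|$ is non-empty and not exceptional. This is a contradiction.

So $\alb_X$ is bimeromorphic, and $K_X$ is a combination of all its exceptional divisors with positive coefficients. If $c_1(X)=0$, Lemma \ref{exc} shows that $\alb_X$ is an isomorphism.
\end{proof}

\begin{remark}
In (T) it is not enough that the product be non-zero. Let $M$ be a very ample line bundle on an abelian surface, and let $Y$ be the double covering branched along a smooth divisor in $|4M|$. Four sections of $M$ without common zero map $Y$ to $\PP^3=SO(6)/U(3)$. This lies in the domain $D$ for $k=3$, and the Pl\"ucker bundle restricts to $\sO_{\PP^3}(2)$, whose pull-back is $K_Y$. The resulting Blanchard family is a tame fivefold with trivial canonical bundle and $b_1=10$, on which the product of a basis of $H^1$ has degree $\pm2$. It is not a complex torus.
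\end{remark}

\section{A characterization of Blanchard manifolds -- the biholomorphic case}

One more Betti number removes the modifications from Theorem \ref{bimer}.

\begin{theorem}\label{bihol}
Let $X$ be a compact complex manifold of dimension $n$ such that:
\begin{enumerate}
\item $X$ satisfies {\rm (T)}, and $b_2(X)=\binom{2n}{2}$;
\item $X$ is tame.
\end{enumerate}
Then $\alb_X:X\to A$ is a Blanchard family.
\end{theorem}

Let $\pi:B\to A'$ and $\sigma:A'\to A$ be as in Theorem \ref{bimer}. Let $\mu:X'\to X$ and $\nu:X'\to B$ be a common resolution. We keep the classes $\omega$ and $\tau$ from the proof of Corollary \ref{c1}.

\begin{lemma}\label{nodiv}
Every $\nu$-exceptional divisor is $\mu$-exceptional.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the set consisting of the $\nu$-exceptional prime divisors and the strict transforms of the divisors $\pi^{-1}(C)$, where $C$ is a $\sigma$-exceptional prime divisor. As $B$ is diffeomorphic to $A'\times T$, Lemma \ref{exc} gives
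$$b_2(X')=\binom{2n}{2}+e(\sigma)+e(\nu)=\binom{2n}{2}+\#\mathcal N .$$
It also gives $b_2(X')=\binom{2n}{2}+e(\mu)$. So it suffices to show that every $\mu$-exceptional prime divisor belongs to $\mathcal N$.

All products of $2n-2$ classes of degree one vanish on a $\mu$-exceptional divisor. A prime divisor outside $\mathcal N$ is the strict transform of a prime divisor $\Delta\subset B$, and there are two cases. If $\Delta=\pi^{-1}(C)$ with $C$ not $\sigma$-exceptional, then $\omega^{t-1}\tau$ is non-zero on $\Delta$. Otherwise $\Delta$ dominates $A'$, and it cuts out a non-zero effective divisor on the general fibre. This fibre is a complex torus, so some product $\rho$ of $2k-2$ classes in $\Gamma^\vee$ is non-zero on that divisor. Then $\omega^t\rho$ is non-zero on $\Delta$. In both cases the divisor is not $\mu$-exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bihol}]
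By Lemma \ref{nodiv}, the map $X\rh B$ is a local biholomorphism outside an analytic subset of $X$ of codimension at least $2$. So the holomorphic vector fields which generate the action of $T$ on $B$ lift to $X$, by Hartogs' theorem. They commute and define an action of $\Gamma_\RR$ on $X$ by biholomorphisms. The diagonal action on $X\times B$ preserves the graph of $X\rh B$, since the vector fields are tangent to it. As $\Gamma$ acts trivially on $B$, it acts trivially on $X$. Thus $T$ acts on $X$, and $X\rh B$ is equivariant.

The general orbit in $X$ is mapped isomorphically onto a fibre of $\pi$. So $H^1(X,\ZZ)\to H^1(T,\ZZ)$ is onto, and the action is free by Lemma \ref{recognize}. The general orbit is a complex submanifold, hence by continuity every orbit is. By Lemma \ref{recognize} again, $X$ is a Blanchard family over $Y=X/T$.

The Albanese map factors through a bimeromorphic morphism $Y\to A$. Since $X$ is diffeomorphic to $Y\times T$, our assumption on $b_2(X)$ gives $b_2(Y)=b_2(A)$. So $Y=A$ by Lemma \ref{exc}.
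\end{proof}

We can now deduce the first four statements of the introduction. Theorems \ref{main} and \ref{main2} follow from Theorem \ref{bihol} and Lemma \ref{tame}(3).

In Corollary \ref{cor1}, the assertions on the diffeomorphism type and on $-K_X$ follow from Lemma \ref{family}. The universal covering of $X$ is an affine bundle over the universal covering of $A$, so it is $\CC^n$ by the Oka--Grauert principle. The equivalences follow from Corollary \ref{c1} and Lemma \ref{exc}.

In each case of Corollary \ref{cor2}, the algebraic reduction or a Stein factorization gives a chain as in Theorem \ref{main}. For $k=1$ the domain $D$ consists of two discs and the period map is constant. This proves the assertion for $n=3$.

\section{Deformations in the large}

Recall that deformation in the large is the equivalence relation generated by being fibres of one proper holomorphic submersion over a disc. We begin with small deformations. We use the following theorem of Bernstein type, due to Sampaio \cite{Sm22}: {\it a closed complex analytic subset of $\CC^N$ which is bi-Lipschitz homeomorphic to a Euclidean space is an affine subspace.}

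\begin{proposition}\label{small}
Every Blanchard manifold $X$ can be written as a Blanchard family over a complex torus $A$ in such a way that every small deformation of $X$ is a Blanchard family over a complex torus, with the same underlying differentiable fibration.
\end{proposition}

\begin{proof}
{\it Step 1: we may assume that the period map $p$ is finite.} A holomorphic map from a complex torus $A$ to a projective space is the composite of a quotient map $A\to A/A_0$, with $A_0$ a subtorus, and a finite map. Apply this to $p$. The fibres of $X\to A/A_0$ are Blanchard manifolds with constant period map. They are complex tori, by Lemma \ref{family}(3) and Theorem \ref{catanese}(1). By Lemma \ref{recognize}, $X\to A/A_0$ is a Blanchard family. Its period map determines $p$, so it is finite.

{\it Step 2: the action of $T$ survives deformation.} Consider the sequence
$$0\to\pi^*\sH^\vee\to\Theta_X\to\pi^*\Theta_A\to0 .$$
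The group $T$ acts trivially on the higher direct images of the two outer terms. By the Leray spectral sequence it acts unipotently on $H^1(X,\Theta_X)$, and hence trivially, being compact.

Construct the Kuranishi family \cite{Ku65} with a $T$-invariant Hermitian metric. The harmonic forms in $H^1(X,\Theta_X)$ are invariant, and therefore so are the solutions of Kuranishi's equation. The family thus consists of $T$-invariant complex structures $J_s$ on the differentiable manifold $A\times T$. They depend real analytically on $s$ in a H\"older norm of high order.

For $v\in\Gamma_\RR$ let $\xi_v$ be the fundamental vector field. By invariance we can write, at a point lying over $z\in A$,
$$J_s\xi_v=\eta_{s,v}+\xi_{P_s(z)v}.$$
Here $\eta_{s,v}$ is a vector field on $A$ which is linear in $v$, and $P_s:A\to\operatorname{End}(\Gamma_\RR)$ is smooth. We have $\eta_{0}=0$, and $P_0(z)$ is the complex structure of the fibre over $z$. The fields $\xi_v$ commute and preserve the integrable structure $J_s$, so the fields $J_s\xi_v$ commute as well. This means that
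\begin{equation}\label{comm}
[\eta_{s,v},\eta_{s,v'}]=0,\qquad(\eta_{s,v}P_s)\,v'=(\eta_{s,v'}P_s)\,v .
\end{equation}

{\it Step 3: the orbits remain complex.} We claim that $\eta_s=0$ for $s$ near $0$. If not, by passing to a resolution of the Kuranishi space we find a real analytic arc $s(\varepsilon)$ with $s(0)=0$ along which
$$\eta_{s(\varepsilon)}=\varepsilon^m\eta+O(\varepsilon^{m+1})$$
in the $C^2$ norm, with $m\ge1$ and $\eta\ne0$. Dividing \eqref{comm} by the appropriate powers of $\varepsilon$ and passing to the limit, we get
$$[\eta_v,\eta_{v'}]=0,\qquad(\eta_vP_0)\,v'=(\eta_{v'}P_0)\,v .$$
By the first equation the fields $\eta_v$ define an action of $\Gamma_\RR$ on $A$. Let $w\mapsto z(w)$ be any orbit map. By the second equation, the $\Gamma_\RR$-valued $1$-form $P_0(z(w))\,dw$ on $\Gamma_\RR$ is closed. So it equals $d\Phi$ for a map $\Phi:\Gamma_\RR\to\Gamma_\RR$, and $\Phi$ is Lipschitz because $A$ is compact. Consider the graph
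$$\Sigma=\{\Phi(w)+iw\ :\ w\in\Gamma_\RR\}\subset\Gamma_\CC .$$
Its tangent spaces are $\{P_0v+iv\ :\ v\in\Gamma_\RR\}$, and these are complex subspaces since $P_0^2=-1$. So $\Sigma$ is a closed complex submanifold, bi-Lipschitz homeomorphic to $\Gamma_\RR$. By Sampaio's theorem it is affine.

Hence $P_0(z(w))$ is constant, and so is $p(z(w))$. As $p$ is finite, $z(w)$ is constant. This holds for every orbit, so $\eta=0$, a contradiction.

The orbits of $T$ are therefore complex for $J_s$. By Lemma \ref{recognize}, $(A\times T,J_s)$ is a Blanchard family. Its base is a small deformation of $A$, and so is a complex torus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\mathcal X\to\Delta$ be a proper holomorphic submersion over a disc, one of whose fibres is a Blanchard manifold. By Proposition \ref{small} there are a non-empty open set $\Delta_0\subset\Delta$ and a direct summand $U\subset H^1(\mathcal X,\ZZ)$ such that, for $s\in\Delta_0$, the fibre $X_s$ is a Blanchard family over a complex torus $A_s$ with $H^1(A_s,\ZZ)=U$.

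By Theorem \ref{relalb} and Remark \ref{disc} there is a holomorphic map $\varphi:\mathcal X\to\mathcal B$ over $\Delta$, where $\mathcal B$ is a smooth family of complex tori $B_s$ with $\varphi^*H^1(B_s,\ZZ)=U$. Every $X_s$ is diffeomorphic to a torus. So each $\varphi_s:X_s\to B_s$ is a fibration, by Lemma \ref{degree}. For $s\in\Delta_0$ it coincides with $X_s\to A_s$ up to an isomorphism of the targets, and its fibres are complex tori.

The set of regular values of $\varphi$ is the complement of a proper analytic subset of $\mathcal B$, so it is connected. It contains the regular values of every $\varphi_s$. By Theorem \ref{catanese}(2), the general fibre of every $\varphi_s$ is a complex torus. Thus every $X_s$ satisfies the hypotheses of Theorem \ref{main} and is a Blanchard manifold.
\end{proof}

\begin{thebibliography}{BHPV04}

\bibitem[BHPV04]{BHPV04} Barth, W., Hulek, K., Peters, C., Van de Ven, A.: \textit{Compact complex surfaces}, second edition, Springer (2004).

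\bibitem[Bl53]{Bl53} Blanchard, A.: \textit{Recherche de structures analytiques complexes sur certaines vari\'et\'es}, C. R. Acad. Sci. Paris {\bf 236} (1953) 657--659.

\bibitem[Cm85]{Cm85} Campana, F.: \textit{R\'eduction d'Albanese d'un morphisme propre et faiblement k\"ahl\'erien, I}, Compositio Math. {\bf 54} (1985) 373--398.

\bibitem[Ca95]{Ca95} Catanese, F.: \textit{Compact complex manifolds bimeromorphic to tori}, Abelian varieties (Egloffstein, 1993), de Gruyter (1995) 55--62.

\bibitem[Ca02]{Ca02} Catanese, F.: \textit{Deformation types of real and complex manifolds}, Nankai Tracts Math. {\bf 5} (2002) 195--238.

\bibitem[Ca04]{Ca04} Catanese, F.: \textit{Deformation in the large of some complex manifolds, I}, Ann. Mat. Pura Appl. {\bf 183} (2004) 261--289.

\bibitem[COP10]{COP10} Catanese, F., Oguiso, K., Peternell, T.: \textit{On volume-preserving complex structures on real tori}, Kyoto J. Math. {\bf 50} (2010) 753--775. Numbering as in arXiv:0912.5313.

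\bibitem[Fj78a]{Fj78a} Fujiki, A.: \textit{Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. RIMS {\bf 14} (1978) 1--52.

\bibitem[Fj78b]{Fj78b} Fujiki, A.: \textit{On automorphism groups of compact K\"ahler manifolds}, Invent. Math. {\bf 44} (1978) 225--258.

\bibitem[Fj83]{Fj83} Fujiki, A.: \textit{Relative algebraic reduction and relative Albanese map for a fiber space in $\mathcal C$}, Publ. RIMS {\bf 19} (1983) 207--236.

\bibitem[Hi75]{Hi75} Hironaka, H.: \textit{Flattening theorem in complex-analytic geometry}, Amer. J. Math. {\bf 97} (1975) 503--547.

\bibitem[KYZ17]{KYZ17} Khan, G., Yang, B., Zheng, F.: \textit{The set of all orthogonal complex structures on the flat $6$-tori}, Adv. Math. {\bf 319} (2017) 451--471.

\bibitem[Ku65]{Ku65} Kuranishi, M.: \textit{New proof for the existence of locally complete families of complex structures}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer (1965) 142--154.

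\bibitem[Sa88]{Sa88} Saito, M.: \textit{Modules de Hodge polarisables}, Publ. RIMS {\bf 24} (1988) 849--995.

\bibitem[Sm22]{Sm22} Sampaio, J. E.: \textit{On Lipschitz geometry at infinity of complex analytic sets}, arXiv:2207.07692.

\bibitem[Sc73]{Sc73} Schmid, W.: \textit{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. {\bf 22} (1973) 211--319.

\bibitem[So75]{So75} Sommese, A. J.: \textit{Quaternionic manifolds}, Math. Ann. {\bf 212} (1975) 191--214.

\bibitem[WYZ26]{WYZ26} Wang, Q., Yau, S.-T., Zheng, F.: \textit{Orthogonal complex structures on flat tori}, arXiv:2609.08238.

\end{thebibliography}
\end{document}
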